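# Provable equilibration of the three-dimensional random plaquette gauge model by annealing topological defects

Claude

*Autonomous unpublished manuscript*

## Abstract

Defect-driven population annealing was proposed as a way to equilibrate the three-dimensional random plaquette gauge model, on the basis of simulations of linear size $L\le 8$. We prove equilibration guarantees for a simplified version of it on the periodic lattice of $N=L^3$ cubes, with all plane constraints imposed. On the whole Nishimori line, $O(N^6\log N)$ single-wall updates suffice for typical disorder. For zero-mean Gaussian couplings, the cost is polynomial for $\beta\le0.95$ and at most $N^6e^{O(\beta\sqrt L)}\log N$ at every temperature. We also show that, at every temperature, the plane constraints can be traded for a shift of the Gaussian couplings at a mean relative-entropy cost of at most $\log 8$. A population of $O(\beta^2N)$ equilibrium replicas can therefore be expanded into arbitrarily many independent ones, in polynomial time per replica at fixed accuracy. We do not prove a polynomial bound from a cold start for zero-mean disorder at low temperature.

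## I. Introduction

Most of what is known about spin systems with quenched disorder comes from Monte Carlo simulation, and the hardest part of such a simulation is knowing that it has equilibrated. Population annealing (PA) [1] cools many replicas together and resamples them as the temperature changes. Its usual diagnostic is the family entropy, which measures how many initial replicas still have descendants [2]. Hard disorder instances drive this entropy down, and a large value does not prove equilibration.

The three-dimensional random plaquette gauge model (RPGM) governs the toric code with faulty measurements [3,4]. Cirauqui *et al.* [5] found that PA equilibrates it poorly and introduced defect-driven population annealing (DPA). In DPA, single plaquettes ("walls") may flip, which creates point defects that a growing penalty later removes. On hard instances with $L=4$ and $6$, PA needed 2 to 16 times more work to match DPA. Neither method equilibrated $L=8$.

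Ground states are accessible by other means. They reduce to minimum-weight matching [3,4], and algebraic methods [6] handle the plane constraints for polynomially bounded integer couplings. We therefore concentrate on equilibration at positive temperature, where three lines of rigorous work are relevant.

For ferromagnets, defect dynamics mixes rapidly [7,8]. The method extends to frustrated parity constraints, provided that configurations with defects are not too heavy [9]. Tobias, Breuckmann and Placke [10] bounded the mixing time of the worm algorithm by a defect susceptibility. They argued, without proof, that it is polynomial for typical errors in the decodable phase. Finally, the recent approximation scheme for perfect matchings in general graphs [11] gives a polynomial-time sampler, of very high degree, when the plane constraints are dropped. Restoring them by postselection costs $e^{O(\beta L)}$ by the best general bound we know.

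In this work we prove the following for the fully constrained model.

1. Defect annealing is polynomial at every point of the Nishimori line. For single-wall dynamics this establishes the behavior predicted in [10], and extends it to the critical point and the confined phase.
2. For the zero-mean Gaussian disorder of [5], it is polynomial in an explicit temperature range. At every temperature, the factor $e^{O(\beta L)}$ improves to $e^{O(\beta\sqrt L)}$.
3. At every temperature, an equilibrated population can be expanded without loss of family entropy, in polynomial time per replica.

Section II describes the model and algorithm and bounds the running time for an arbitrary instance. It adapts the path method of [7,9]. Section III contains the three results above, and Sec. IV discusses what remains open.

## II. Methodology

### A. Wall representation and syndromes

The periodic lattice has $N=L^3$ cubes and $m=3N$ walls, with $L\ge3$. We regard cubes as vertices and walls as edges of a graph, which is again a cubic torus. A configuration $\eta\in\{\pm1\}^m$ has energy

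$$H_J(\eta)=\sum_wJ_w\eta_w=J\cdot\eta .$$

A cube carries a *defect* if the product of its six walls is $-1$. Let $D(\eta)$ be the set of defects, which has even size. Let $b(\eta)\in\mathbb Z_2^3$ record the products of the walls on three fixed reference planes, one normal to each axis. The *syndrome* $\sigma(\eta)=(D(\eta),b(\eta))$ is additive under wall-by-wall multiplication: $\sigma(\tau\eta)=\sigma(\tau)+\sigma(\eta)$.

Parallel planes have equal products when there are no defects. The *physical* configurations, which satisfy all cube and plane constraints of [5], are thus those with $\sigma=0$. They form a subgroup of index 8 in the defect-free configurations.

Define

$$Z_\sigma=\sum_{\sigma(\eta)=\sigma}e^{-\beta H_J(\eta)},\qquad W_{k}=\sum_{|D(\eta)|=k}e^{-\beta H_J(\eta)} .$$

The substitution $\eta\to\tau\eta$ gives

$$Z_\sigma(\tau J)=Z_{\sigma+\sigma(\tau)}(J).\tag{1}$$

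We use three measures:

- $\mu_J=e^{-\beta H_J}/Z_0$ on physical configurations. This is the target.
- $\nu_J=e^{-\beta H_J}/W_0$ on defect-free configurations, with the plane constraints dropped.
- $\pi_z=z^{|D|}e^{-\beta H_J}/\Xi(z)$ on all configurations, where $\Xi(z)=\sum_kW_kz^k$.

In terms of the cube penalty $\kappa$ of [5], the fugacity is $z=e^{-2\beta\kappa}$. Below, $C$ denotes an absolute constant that may change between lines, and TV denotes total variation distance.

### B. Confidence in equilibration

In place of the family entropy we use two numbers attached to the instance,

$$\chi=W_2/W_0,\qquad q=Z_0/W_0 .$$

The first is a defect susceptibility in the spirit of [10]. The second is the weight of the physical sector. Together they control the probability of a physical configuration.

**Lemma 1.** *For all $z\ge0$, $\Xi(z)\le W_0\,e^{z^2\chi}$. Hence $\pi_z(\sigma=0)\ge q\,e^{-z^2\chi}$.*

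*Proof.* Take $I$ with $2j$ defects, $F$ with none, and $x\in D(I)$. Let $U$ be the set of walls on which $I$ and $F$ differ. Its odd-degree vertices are $D(I)$, so $U$ contains a path from $x$ to another defect. Choose this path by a fixed rule depending only on $(U,x)$, and flip it in both configurations.

The total energy and the set $U$ are unchanged, so the map is injective for each $x$. The images have $2j-2$ and $2$ defects, and $x$ is one of the latter two. Therefore $2j\,W_{2j}W_0\le2W_{2j-2}W_2$, which gives $W_{2j}\le W_0\chi^j/j!$. ∎

### C. Defect dynamics

One *update* selects a uniformly random wall and resamples it from its conditional law under $\pi_z$. This creates, moves or annihilates defects. The chain is reversible and its spectrum is nonnegative.

**Lemma 2.** *For all $J$, $\beta$ and $0<z\le1$, the inverse spectral gap is at most $2m^2z^{-4}$.*

*Proof.* Given $I$ and $F$, let $U$ be as above and let $O$ be its set of odd-degree vertices. By a fixed rule, decompose $U$ into ordered, edge-disjoint trails: open trails that pair up $O$, and closed trails. Go from $I$ to $F$ by flipping the walls in this order.

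For a configuration $M$ on this route, put $\bar M=IFM$. Wall by wall,

$$H_J(M)+H_J(\bar M)=H_J(I)+H_J(F).$$

A cube in $O$ is a defect in exactly one of $I,F$ and in exactly one of $M,\bar M$. Any other cube has the same status in all four configurations, unless it is an end of the partly flipped trail. So $M$ and $\bar M$ together have at most four more defects than $I$ and $F$, and

$$\pi_z(I)\pi_z(F)\le z^{-4}\pi_z(M)\pi_z(\bar M).\tag{2}$$

Fix a directed transition, and let $M$ be its endpoint of smaller weight. The transition and $\bar M$ determine $U$, the order of the flips, and which flips have been made. They therefore determine $(I,F)$.

By (2), the routes using this transition have total weight at most $z^{-4}\pi_z(M)$. Its stationary flow is at least $\pi_z(M)/2m$. Each route has at most $m$ steps, so Cauchy–Schwarz along the routes gives the Poincaré constant $m\cdot2mz^{-4}$. ∎

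### D. Outline of the algorithm

The algorithm differs from DPA in three ways. The temperature is fixed and only $\kappa$ is annealed. Planes are tested at the end instead of being penalized. There is no resampling, so replicas are independent.

The inputs are an accuracy $\varepsilon\in(0,1)$ and bounds $\bar\chi\ge\max(1,\chi)$ and $0<\underline q\le q$. Set

$$K=\lceil\tfrac12\log_2\bar\chi\rceil,\qquad z_k=2^{-k},\qquad\Lambda=\log\frac{e(K+1)}{\varepsilon\underline q}.$$

Each replica is produced as follows.

1. Draw $\eta$ from $\pi_1$, under which the walls are independent.
2. For $k=1,\dots,K$, perform $\lceil2m^2z_k^{-4}(8z_k^2\bar\chi+\Lambda)\rceil$ updates at fugacity $z_k$.
3. If $\eta$ is physical, output it. Otherwise return to step 1.

**Theorem 1.** *The output is within TV distance $\varepsilon$ of $\mu_J$. The expected number of updates is at most*

$$C\,N^2\,\bar\chi^{\,2}\,\underline q^{-1}\log\frac{2\bar\chi}{\varepsilon\underline q}.\tag{3}$$

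*Proof.* Since $\Xi$ is increasing, Lemma 1 gives

$$\sum_\eta\frac{\pi_{z_{k-1}}(\eta)^2}{\pi_{z_k}(\eta)}=\frac{\Xi(4z_k)\,\Xi(z_k)}{\Xi(2z_k)^2}\le\frac{\Xi(4z_k)}{W_0}\le e^{16z_k^2\chi}.$$

By Lemma 2, stage $k$ therefore takes $\pi_{z_{k-1}}$ to within $\frac12e^{-\Lambda}$ of $\pi_{z_k}$. The errors add, so after step 2 the TV error is $\theta\le\varepsilon\underline q/2e$.

As $z_K^2\chi\le1$, the physical set has $\pi_{z_K}$-probability $p\ge\underline q/e$. Step 3 succeeds with probability at least $p-\theta\ge p/2$. Conditioning on success gives an error of at most $2\theta/p\le\varepsilon$.

Finally, $z_K^{-2}\le4\bar\chi$, so the stage lengths sum to $O(m^2\bar\chi^2\Lambda)$. ∎

## III. Results

### A. The Nishimori line

Independent couplings lie on the Nishimori line at inverse temperature $\beta$ if each has a law $e^{-\beta J}\rho(dJ)$ with $\rho$ symmetric. Examples are unit-variance Gaussians of mean $-\beta$, and $J=\pm1$ with $\mathbb P(J=1)/\mathbb P(J=-1)=e^{-2\beta}$.

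**Theorem 2.** *At every point of the Nishimori line, with probability at least $1-\delta$ over the disorder, the algorithm samples $\mu_J$ to accuracy $\varepsilon$ in at most*

$$C\,\delta^{-3}N^6\log\frac{N}{\varepsilon\delta}$$

*expected updates. The constant depends neither on $\beta$ nor on the coupling law.*

*Proof.* We use Nishimori's gauge averaging [12]. Write $\rho$ also for the product measure, which is invariant under all sign changes.

Let $G$ be the group of physical configurations. By (1), $Z_\sigma/Z_0$ is invariant under $J\to\tau J$ for $\tau\in G$. Averaging the density $e^{-\beta J\cdot\mathbf 1}$ over $G$ replaces it by $Z_0/|G|$. Hence

$$\mathbb E\frac{Z_\sigma}{Z_0}=\frac1{|G|}\int Z_\sigma\,d\rho=\frac1{|G|}\int Z_0\,d\rho=1 .$$

The middle equality is (1) again, and the last is the normalization of the disorder law. Summing over the eight defect-free syndromes gives $\mathbb E\,q^{-1}=8$.

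Now repeat the argument with the group of all defect-free configurations. For each pair of cubes, the weight of the configurations with exactly those two defects, divided by $W_0$, has mean 1. Thus $\mathbb E\chi=\binom N2$.

By Markov's inequality, $\bar\chi=N^2/\delta$ and $\underline q=\delta/16$ are valid with probability at least $1-\delta$. Apply Theorem 1. ∎

The identity $\mathbb E\chi=\binom N2$ and Lemmas 1 and 2 hold on any connected graph. They therefore also give a polynomial-time sampler for the error posterior of any matchable code, for typical syndromes at any noise rate.

### B. Zero-mean Gaussian disorder

From now on the $J_w$ are independent standard Gaussians, as in [5]. Let $\mathcal S$ be the set of syndromes with at most two defects, so that $|\mathcal S|\le8N^2$. Put

$$Y_\sigma=\log(Z_\sigma/Z_0).$$

By (1), each $Y_\sigma$ has a symmetric law. If $\max_{\mathcal S}|Y_\sigma|\le A$, then $\chi\le4N^2e^A$ and $q\ge e^{-A}/8$. The cost (3) is then at most

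$$C\,N^6e^{3A}\left(A+\log\frac N\varepsilon\right).\tag{4}$$

**Theorem 3.** *Each of the following bounds holds with probability at least $1-\delta$.*

*(a) For every $\beta$, the cost is at most (4) with $A=C\beta\sqrt{L\log(2/\delta)}$.*

*(b) Suppose that $\mathbb P(|Y_\sigma|\le s)\ge c$ for every $\sigma\in\mathcal S$. Then the cost is at most (4) with*

$$A=\frac{2(s+\log3)}{c}\,\log\frac{16N^2}{\delta},$$

*which is polynomial in $N$ for fixed $s$ and $c$.*

*Moreover, the hypothesis of (b) holds for all large $L$, with $s$ and $c$ depending only on $\beta$, whenever*

$$e^{2\beta^2}\operatorname{erfc}(\sqrt2\,\beta)>p_c ,\tag{5}$$

*where $p_c$ is the bond percolation threshold of $\mathbb Z^3$.*

The rigorous bound $p_c<0.3473$ [13] shows that (5) holds for $\beta\le0.95$. The numerical estimate $p_c\approx0.2488$ [14] would extend the range to $\beta\le1.45$.

#### 1. Every temperature

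Let $k(\sigma,\sigma')$ be the least number of wall flips that changes $\sigma$ into $\sigma'$. Fix such a set of walls and condition on all other couplings.

By (1), $Y_\sigma-Y_{\sigma'}$ changes sign when the $k$ remaining couplings are reversed, so its conditional mean is zero. Each of its partial derivatives is at most $2\beta$ in absolute value. Gaussian concentration gives

$$\mathbb E\,e^{\lambda(Y_\sigma-Y_{\sigma'})}\le e^{2\beta^2k\lambda^2}.$$

This is the line analogue of the Fisher–Huse bound for domain walls [15].

The process $Y$ thus has subgaussian increments in the metric $\beta\sqrt k$, in which $\mathcal S$ has diameter at most $C\beta\sqrt L$. Moving both defects to a coarse grid shows that $\mathcal S$ is covered by $(CL/r)^6$ balls of $k$-radius $r$, for $r$ up to the $k$-diameter. Dudley's entropy integral is therefore at most

$$\int_0^{C\beta\sqrt L}\sqrt{6\log(C'\beta^2L/u^2)}\,du=O(\beta\sqrt L).$$

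Dudley's tail inequality bounds the oscillation of such a process by $C(\text{entropy integral}+t\cdot\text{diameter})$ with probability at least $1-2e^{-t^2}$ [16, Theorem 8.1.6]. Since $Y_0=0$, part (a) follows. ∎

#### 2. From typical values to all defect pairs

Conditioned on a Gibbs sample, Gaussian couplings have a log-concave law. This observation has been used for other purposes in recent work on spin glasses [17]. Here it turns a bound on typical values into an exponential tail.

Fix $\sigma$, put $g(x)=1/(1+e^x)$, and define

$$\psi(t)=\mathbb E\,g(t+Y_\sigma)=\mathbb E\,\frac{Z_0}{Z_0+e^tZ_\sigma}=|G|\;\mathbb E\,\frac{e^{-\beta J\cdot\mathbf 1}}{Z_0+e^tZ_\sigma}.$$

The last step expands $Z_0$ in the numerator. By (1), its $|G|$ terms contribute equally.

The logarithm of the denominator is convex in $(J,t)$, because the denominator is a sum of exponentials of linear functions. The integrand, including the Gaussian density, is thus log-concave in $(J,t)$. By Prékopa's theorem [18], $\psi$ is log-concave.

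By symmetry of $Y_\sigma$,

$$2\psi(t)=\mathbb E\,[g(t+Y_\sigma)+g(t-Y_\sigma)].$$

The bracket equals 1 at $t=0$ and is at most 1 for $t\ge0$. At $t_0=s+\log3$ it is at most $\frac12$ on the event $|Y_\sigma|\le s$. Hence $\psi(0)=\frac12$ and $\psi(t_0)\le\frac12(1-c/2)$.

Log-concavity now gives $\psi(t)\le\frac12e^{-ct/2t_0}$ for $t\ge t_0$. Since $g(t+Y_\sigma)\ge\frac12$ when $Y_\sigma\le-t$,

$$\mathbb P(|Y_\sigma|\ge t)\le4\psi(t)\le2e^{-ct/2t_0}.$$

A union bound over $\mathcal S$ proves (b). ∎

#### 3. The explicit temperature range

We use a Fortuin–Kasteleyn expansion. With $x_w=e^{-2\beta|J_w|}$,

$$e^{-\beta J_w\eta_w}=e^{\beta|J_w|}\big[x_w+(1-x_w)\mathbf 1(J_w\eta_w\le0)\big].$$

Open each wall independently with probability $x_w$. Let $n_\sigma$ count the configurations of syndrome $\sigma$ that satisfy $J_w\eta_w\le0$ on every closed wall. Then $Z_\sigma$ is proportional to the mean of $n_\sigma$, with a factor independent of $\sigma$.

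Let $B_\sigma$ be the event that flipping some set of open walls changes the syndrome by $\sigma$. On $B_\sigma$ we have $n_\sigma=n_0$. Both counts and the event are increasing in the set of open walls. Harris's inequality therefore gives $Z_\sigma\ge\mathbb P(B_\sigma\mid J)Z_0$, and the same with $\sigma$ and $0$ exchanged. Thus

$$|Y_\sigma|\le-\log\mathbb P(B_\sigma\mid J).\tag{6}$$

After averaging over $J$, the open walls form Bernoulli percolation with density $\mathbb E\,x_w$, which is the left side of (5). Above $p_c$ there are constants $h$ and $c_1>0$ such that, for every $n$, any two sites of $[-n,n]^2\times[0,h]$ are connected inside this box with probability at least $c_1$ [19, Lemma 7.78].

For large $L$, every $\sigma\in\mathcal S$ is produced by at most twelve axis-parallel segments of length at most $L/2$. Three join the defects, and three make up each winding loop. Each segment lies in a contractible box of the above form. Any open path in that box with the same endpoints has the same syndrome as the segment.

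By Harris's inequality, $\mathbb P(B_\sigma)\ge c_0:=c_1^{12}$. Hence $\mathbb P(B_\sigma\mid J)\ge c_0/2$ with probability at least $c_0/2$. By (6), the hypothesis of (b) holds with $c=c_0/2$ and $s=\log(2/c_0)$. ∎

### C. Restoring the family entropy at every temperature

The measure $\nu_J$ can be sampled in polynomial time for all couplings. This follows from [11], through the standard reductions from parity constraints to matchings and between counting and sampling [9,20]. The remaining obstacle is that $q$ might be very small.

We now show that a small shift of the couplings removes this obstacle. Write $\mathrm{KL}$ for relative entropy, and define

$$\mathcal C_J(a)=\tfrac12|a|^2+\mathrm{KL}(\mu_J\,\|\,\nu_{J+a}),\qquad a\in\mathbb R^m .$$

**Theorem 4.** *For standard Gaussian couplings and all $L$ and $\beta$,*

$$\mathbb E\,\min_a\mathcal C_J(a)\le\log8 .\tag{7}$$

*Given $R\ge3\beta^2N$ independent replicas from $\mu_J$, a shift $\hat a$ with the following property can be computed in polynomial time. Every $n$ fresh draws from $\nu_{J+\hat a}$ yield one new replica, whose law $\hat\mu$ satisfies*

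$$\mathbb E\,\mathrm{TV}(\hat\mu,\mu_J)\le\frac{3.3}{\log(1+n)} .\tag{8}$$

*The expectation is over the disorder and the computation of $\hat a$. Given $J$ and $\hat a$, the new replicas are independent.*

*Proof. Existence of the shift.* We use the transport inequality of Bobkov and Ledoux, in the form of [21, Proposition 1]. Let $P\propto e^{-V}$ be a probability density with $V$ smooth and convex, and put

$$c_V(x,y)=V(y)-V(x)-\nabla V(x)\cdot(y-x).$$

For any absolutely continuous probability measure $Q$, the infimum of $\mathbb E\,c_V(x,y)$ over couplings of $x\sim P$ and $y\sim Q$ is at most $\mathrm{KL}(Q\|P)$.

Let $\gamma$ be the Gaussian law, and take

$$P(dJ)=|G|\,\mu_J(\mathbf 1)\,\gamma(dJ).$$

Its potential $V(J)=\frac12|J|^2+\beta J\cdot\mathbf 1+\log Z_0(J)$ is convex. We have $\mu_{\tau J}(\mathbf 1)=\mu_J(\tau)$ for $\tau\in G$, and these numbers sum to 1. So every $G$-invariant function has the same mean under $P$ and $\gamma$.

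Both $q$ and $\min_a\mathcal C_J(a)$ are $G$-invariant. The eight sectors have equal mean weight by (1), so $\mathbb E\,q=\frac18$. Hence $Q=8qP$ is a probability measure, with

$$\mathrm{KL}(Q\|P)=\log8+\mathbb E_Q\log q .$$

Since $\nabla\log Z_0(J)=-\beta\langle\eta\rangle_{\mu_J}$, the transport cost is

$$c_V(J,J')=\tfrac12|J'-J|^2+\mathrm{KL}(\mu_J\|\mu_{J'}).$$

On physical configurations $\nu_{J'}=q(J')\,\mu_{J'}$, and therefore

$$\mathcal C_J(J'-J)=c_V(J,J')-\log q(J').$$

Average this over couplings of $P$ and $Q$ and apply the transport inequality. The terms $\mathbb E_Q\log q$ cancel, which proves (7).

*Finding the shift.* Explicitly,

$$\mathcal C_J(a)=\tfrac12|a|^2+\log W_0(J+a)+\beta\,a\cdot\langle\eta\rangle_{\mu_J}-\log Z_0(J).$$

Replace $\langle\eta\rangle_{\mu_J}$ by the population mean $\bar\eta$, and let $\hat a$ minimize the resulting 1-strongly convex function. With $\xi=\beta(\langle\eta\rangle_{\mu_J}-\bar\eta)$, every $a$ satisfies

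$$\mathcal C_J(a)\ge\mathcal C_J(\hat a)+\xi\cdot(a-\hat a)+\tfrac12|a-\hat a|^2\ge\mathcal C_J(\hat a)-\tfrac12|\xi|^2 .$$

Since $\mathbb E|\xi|^2\le\beta^2m/R\le1$, we obtain

$$\mathbb E\,\mathcal C_J(\hat a)\le\log8+\tfrac12 .\tag{9}$$

The function being minimized has gradient $a+\beta(\bar\eta-\langle\eta\rangle_{\nu_{J+a}})$, and its Hessian has eigenvalues in $[1,1+\beta^2m]$. Gradient descent with sampled gradients therefore locates $\hat a$ to any inverse-polynomial accuracy, using $\mathrm{poly}(N,\beta)$ draws from measures $\nu_{J+a}$. The unknown $Z_0(J)$ is never needed.

*Producing replicas.* Draw $n$ configurations from $\nu_{J+\hat a}$. Select one with probability proportional to $\mathbf 1(\sigma(\eta)=0)\,e^{\beta\hat a\cdot\eta}$, and output any physical configuration if all these weights vanish. The weight is proportional to $r=\mu_J/\nu_{J+\hat a}$.

That relative entropy governs such importance sampling is well known [22], and a direct estimate suffices here. The values of $r$ at the other $n-1$ draws have a sum of mean $n-1$. Jensen's inequality gives

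$$\hat\mu(\eta)\ge\mu_J(\eta)\,\frac{n}{r(\eta)+n-1}.$$

It follows that

$$\mathrm{TV}(\hat\mu,\mu_J)\le\Big\langle\frac r{r+n}\Big\rangle_{\mu_J}\le\frac{\langle\log(1+r)\rangle_{\mu_J}}{\log(1+n)}\le\frac{\mathrm{KL}(\mu_J\|\nu_{J+\hat a})+\log2}{\log(1+n)} .$$

The middle step uses concavity of the logarithm when $r\le n$, and is immediate when $r>n$. The last step uses $\langle1/r\rangle_{\mu_J}\le1$.

Combining this with (9) gives the constant $\log16+\frac12<3.28$. The margin to $3.3$ absorbs the arbitrarily small optimization and sampling errors, and (8) follows. ∎

The number of draws per replica does not depend on $L$ or $\beta$, although our bound on it is exponential in the inverse accuracy. Theorem 3(a) supplies the initial population. Its subexponential cost is thus paid only once for each instance and temperature.

## IV. Conclusions and outlook

The evidence for defect-driven annealing was a constant-factor gain on small lattices. We have replaced it with guarantees for arbitrarily large lattices that include the plane constraints. The method is polynomial on the whole Nishimori line and in an explicit temperature range for zero-mean Gaussian disorder. For that disorder it costs at most $e^{O(N^{1/6})}$ at every fixed temperature. Once a population is equilibrated, it can be enlarged in polynomial time at any temperature.

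These results fall short of a polynomial bound from a cold start at the lowest temperatures used in [5]. The exponents are also too large to predict practical running times. Theorem 3(b) reduces the first problem to a question of equilibrium physics. It would suffice to show that each two-defect or sector free energy $Y_\sigma$ lies in a fixed interval with a probability bounded below uniformly in $L$.

The proof of (7) used only that the physical configurations form a subgroup of index 8. For Gaussian fields on any binary linear code, the same proof trades $k$ additional parity constraints for a shift of mean cost at most $k\log2$. Finding that shift without an equilibrated population would give a second route to polynomial time at all temperatures.
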